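\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\e{\varepsilon}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\ensuremath{\mathbb Z}}
\newcommand{\N}{\ensuremath{\mathbb N}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Prescribed representation functions and small summands]{Dense sets of integers with prescribed representation functions and small summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $\A$ of integers, let $r_\A(n)$ count the solutions of $n=a+a'$ with $a\le a'$ in $\A$. When $\A$ is an infinite set of nonnegative integers, $r_\A$ is never eventually constant, and Erd\H os and Tur\'an conjectured that it cannot be both eventually positive and bounded.

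We prove that both statements fail as soon as the summands may cancel by a factor $|n|^{\e}$. For every $\e>0$ there are an integer $g$ and a set $\A\subset\Z$ such that every integer has exactly $g$ representations, and every representation of an integer $n$ of large absolute value satisfies $|a|,|a'|\le |n|^{1+\e}$. The constant $g$ can be replaced by any function $f\ge g$ that is periodic or varies slowly. For $f=1$, and for almost every $f$ with values in $\{g,g+1\}$, no exponent smaller than $2$ is possible.
\end{abstract}

\maketitle

\section{Introduction}

The {\it representation function} of a set $\A$ of integers is
\[
r_\A(n)=\#\{(a,a')\in\A^2:\ a+a'=n,\ a\le a'\}.
\]
We write $\A(x)$ for the number of $a\in\A$ with $|a|\le x$.

For infinite sets of nonnegative integers this function is very rigid. Dirac \cite{Dirac} proved that it is not eventually constant, and Erd\H os and Fuchs \cite{EF} proved that it cannot even stay close to a positive constant on average. Erd\H os and Tur\'an \cite{ET} conjectured that if it is eventually positive, then it is unbounded.

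For sets of arbitrary integers the rigidity disappears. Nathanson constructed a set with $r_\A(n)=1$ for all $n\in\Z$ \cite{N1}. He then showed that every function with finitely many zeros is a representation function \cite{N2}. Cilleruelo and Nathanson \cite{CN2} proved that if $\liminf_{|n|\to\infty}f(n)\ge g(\e)$, then $f$ is the representation function of a set with $\A(x)\gg x^{1/2-\e}$. See \cite{DW} for recent work on the case $f=1$, and \cite{KL,Tafula} for other groups and other linear forms.

\smallskip

These constructions rest on cancellation. A missing representation of $n$ is supplied by two new elements of opposite signs, both much larger than $|n|$. In \cite{CN2} they have size at least $2^{n^2}$, and the density comes from a separate $B_2[g]$ sequence. Any method that spends new elements on each missing representation, for a positive proportion of the integers, needs summands of size at least about $n^2$, because a set with bounded representation function has $\A(x)\ll\sqrt x$.

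In this paper we ask how much cancellation is really needed. Let $\rho_\A(x)$ be the largest absolute value of a summand in any representation of any integer $n$ with $|n|\le x$. Sets of nonnegative integers have $\rho_\A(x)\le x$. Our main result is that an arbitrarily small increase in the exponent allows the representation function to be prescribed exactly.

\begin{Th}\label{main}
For every $\e>0$ there are a positive integer $g$ and a number $\delta>0$ with the following property. Let $f:\Z\to\N_0$ satisfy $\liminf_{|n|\to\infty}f(n)\ge g$, and suppose that
\begin{equation}\label{var}
\sum_{|n|\le x}|f(n+m)-f(n)|\ll x^{\delta}
\end{equation}
for some positive integer $m$. Then there is a set $\A$ of integers such that
\[
r_\A(n)=f(n)\quad\text{for all } n\in\Z
\]
and
\[
\rho_\A(x)\le x^{1+\e}\quad\text{for all large } x.
\]
Moreover, $\A(x)\gg x^{1/2-\e}$.
\end{Th}

Condition \eqref{var} holds for periodic functions, for functions such as $g+\lfloor\log(1+|n|)\rfloor$, and after any bounded change of these at $O(x^\delta)$ integers of $[-x,x]$. The constant function gives the following corollary.

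\begin{Cor}\label{const}
For every $\e>0$ there are $g\ge1$ and $\A\subset\Z$ such that every integer has exactly $g$ representations as a sum of two elements of $\A$, and
\[
|a|\ll (1+|a+a'|)^{1+\e}\quad\text{for all } a,a'\in\A.
\]
\end{Cor}

So the theorems of Dirac and of Erd\H os and Fuchs, and the Erd\H os--Tur\'an conjecture, all become false if the bound $n$ on the summands is relaxed to $|n|^{1+\e}$. In Corollary~\ref{const} the $2x+1$ equations $r_\A(n)=g$, $|n|\le x$, are satisfied using only $O(x^{(1+\e)/2})$ elements of $\A$.

The exponent $1$ obviously cannot be lowered. The next result shows that we can neither take $g=1$ nor omit a regularity condition such as \eqref{var}.

\begin{Th}\label{lower}
{\rm (i)} If $r_\A(n)=1$ for all $n\in\Z$, then $\rho_\A(x)\ge(\frac12-o(1))x^2$.

{\rm (ii)} Let $g\ge1$, and choose the values $f(n)\in\{g,g+1\}$ independently and uniformly at random. Almost surely, every set $\A$ with $r_\A=f$ satisfies $\rho_\A(x)\gg x^2/\log^2x$.
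\end{Th}

The size of the terms has been studied for perfect difference sets. Lev's greedy construction \cite{Lev} represents $n$ with terms $O(n^3)$, and Cilleruelo and Nathanson \cite{CN1} asked for an improvement. Nearly quadratic lower bounds for that problem have been reported in \cite{Bloom}, and part (i) is their analogue for sums.

\smallskip

We do not settle the Erd\H os--Tur\'an conjecture itself, and we do not improve the exponent $\sqrt2-1$ that Ruzsa \cite{R2} obtained for Sidon sets. Our $g$ depends on $\e$. If only density matters, the random sets of Erd\H os and R\'enyi \cite{ER} and of Pliego \cite{Pliego} have a much better dependence. We treat only sums of two elements.

\smallskip

The proof supplies the missing representations in large batches. Suppose that the representations still missing in $[-N,N]$ are those of a small number of sumsets $X_i+Y_i$. We adjoin the sets $X_i+\theta_i$ and $Y_i-\theta_i$, with $\theta_i$ slightly larger than $N$. This creates many unwanted sums, but they lie outside $[-N,N]$ and have bounded multiplicity. The main point is to show that what is then missing in a longer interval is again described by a small number of sumsets of the same kind.

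The parabolas of \S2 go back to Erd\H os and Tur\'an \cite{ET}. Ruzsa \cite{R1} used them to build finite bases, and Jain, Pham, Sawhney and Zakharov \cite{JPSZ} used Ruzsa's sets as digits. Placing the new elements by means of a Sidon set and cancellation follows \cite{N2,CN2}. In \S3 we define a class of sumsets that is closed under the operations we need. Theorems \ref{main} and \ref{lower} are proved in \S4 and \S5.

We use two facts from \cite{ET}. There are Sidon sets of $k$ elements in an interval of length $O(k^2)$, and a Sidon set in an interval of length $x$ has at most $(1+o(1))\sqrt x$ elements.

\section{Sets with parabolic digits}

Fix $0<\delta<1$ and a positive integer $\tau$. Put $T=3\cdot2^{\tau+2}$, choose a prime $p$ with $p^\delta\ge4T$, and let $q=p^2$. For $0\le x<p$ write $\varphi(x)=x+p\,(x^2\bmod p)$, and define
\[
S_\ell=\Big\{\sum_{i<\ell}\varphi(x_i)q^i:\ 0\le x_i<p\Big\}\subset[0,q^\ell).
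\]
Then $|S_\ell|=q^{\ell/2}$ and $\{0\}=S_0\subset S_1\subset\cdots$. We shall dilate these sets by the {\it multipliers}
\[
\Lambda_i=\{2^a,\ -3\cdot2^a,\ p2^a:\ 0\le a\le i\},\qquad \Lambda=\Lambda_{\tau+2}.
\]
They are chosen so that $\lambda+\lambda'\ne0$ whenever $\lambda\in\Lambda\cup\{\pm5\}$ and $\lambda'\in\Lambda$, although both $5=1+4$ and $-5=1-6$ are sums of two elements of $\Lambda_2$.

\begin{prop}\label{colour}
Let $G=2+\lceil4/\delta\rceil$, let $\ell$ be large and let $M=q^\ell$. There is a partition of $S_\ell$ into at most $\lceil M^\delta\rceil$ classes with the following property. If $C,C'$ are classes, $\lambda\in\Lambda\cup\{\pm5\}$, $\lambda'\in\Lambda$ and $z\in\Z$, then
\[
\lambda x+\lambda'y=z
\]
has at most $G$ solutions with $x\in C$, $y\in C'$.
\end{prop}

\begin{proof}
We first count the solutions with $x,y\in S_\ell$. Once the digits below $q^i$ are known, the next pair of digits satisfies a congruence
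\[
\lambda\varphi(x_i)+\lambda'\varphi(y_i)\equiv z_i\pmod{p^2}.
\]
If exactly one of $\lambda,\lambda'$ is divisible by $p$, this congruence has one solution: reduction modulo $p$ determines one variable, and then the other is determined.

If neither is divisible by $p$, the integer $\lambda x_i+\lambda'y_i$ has at most $2T$ possible values. Each of them determines $\lambda x_i^2+\lambda'y_i^2$ modulo $p$. Eliminating $y_i$ gives a quadratic congruence with leading coefficient $\lambda(\lambda+\lambda')/\lambda'\not\equiv0\pmod p$. So there are at most $4T$ pairs $(x_i,y_i)$. If both multipliers are divisible by $p$, we first divide the equation by $p$. In all cases there are at most $(4T)^\ell\le M^{\delta/2}$ solutions, and they have different values of $x$.

Colour $S_\ell$ at random with $\lceil M^\delta\rceil$ colours. The probability that $G$ of these values of $x$ have the same colour is at most $M^{\delta G/2-\delta(G-1)}\le M^{-2}$. Only $O(M)$ triples $(\lambda,\lambda',z)$ have solutions, so a suitable colouring exists.
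\end{proof}

We fix such a partition for every large $\ell$.

\begin{prop}\label{tile}
Every interval of at most $22q^\ell$ integers is a disjoint union of $O(\ell+1)$ sets of the form $c+S_k+pS_k$ with $k\le\ell$. Each element of such a set has a unique representation in this form.
\end{prop}

\begin{proof}
By the first case of the previous proof, the $q$ sums $\varphi(x)+p\varphi(y)$ form a complete residue system $D$ modulo $q$. Hence
\[
S_k+pS_k=D+qD+\cdots+q^{k-1}D
\]
is a complete residue system modulo $q^k$, with unique representations. Call its translates by multiples of $q^k$ the tiles of level $k$. They partition $\Z$ and have diameter less than $(p+1)q^k$. Each is a union of tiles of level $k-1$ when $k\ge1$, and the tiles of level $0$ are points.

Take the maximal tiles of level at most $\ell$ contained in the interval. There are $O(1)$ of level $\ell$. A maximal tile of level $k<\ell$ lies within $(p+1)q^{k+1}$ of an endpoint, so there are $O(1)$ of these for each $k$.
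\end{proof}

\section{Trees and pieces}

Given $\e$, choose $0<\gamma<1$ with $(1+\gamma)^2\le1+\e$. Let $\delta$ be sufficiently small in terms of $\gamma$, choose $\tau$ with $(1+\gamma/2)^{-\tau}\le\delta$, and take $p,q,G$ from \S2. Let $k_0$ be large, and put
\[
k_{t+1}=\lfloor(1+\gamma)k_t\rfloor,\qquad N_t=q^{k_t}.
\]
Then $N_t^{1+\gamma/2}\le N_{t+1}\le N_t^{1+\gamma}$ and $N_{t-\tau}\le N_t^\delta$.

From now on $t$ is large and $\Delta=N_t^\delta$. We use two words in a technical sense:
\begin{itemize}
\item {\it bounded} means less than a constant that depends only on $\gamma,\delta,\tau,p$;
\item {\it few} means at most $\Delta^{O(1)}$, where the constant in the exponent is absolute.
\end{itemize}
Any constant, even one that depends on $f$, and any fixed power of $\log N_t$ are less than $\Delta$ when $t$ is large.

\subsection{Coordinates}
Cut the positions $k_{v-1}\le k<k_v$ of the digits in base $q$ into $2\lceil1/\delta\rceil$ intervals whose lengths differ by at most one. These are the {\it blocks of generation $v$}. The upper half of them are {\it leading} and the lower half are {\it trailing}. A block $j$ that starts at position $k$ and has length $\ell_j$ has {\it place value} $P_j=q^k$ and {\it radix} $M_j=q^{\ell_j}$.

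For $u<v$, let $\Gamma(u,v)$ be the lattice of integer vectors with one coordinate for each block of generations $u+1,\dots,v$, and one {\it bottom} coordinate, of place value $1$ and radix $N_u$. Put
\[
\pi(x)=\sum_jP_jx_j.
\]
For $|c|<N_v$ let $[c]$ be the vector of digits of $|c|$, multiplied by the sign of $c$, so that $\pi([c])=c$. We use only lattices with $t-2\tau\le u\le t+1-\tau$ and $v\le t+1$. They have a bounded number of coordinates, and
\[
M_j\le\Delta^2\quad\text{for all } j,\qquad \prod_jM_j^\delta\le\Delta^2.
\]

The coordinates of $\Gamma(u,v)$ are listed in the following order, which is not the order of their place values:
\begin{enumerate}
\item the leading blocks of generations $v,v-1,\dots,u+1$;
\item the trailing blocks of generations $u+1,\dots,v$;
\item the bottom coordinate.
\end{enumerate}
Within each half of a generation we fix any order. Any two blocks then have the same relative order in all lattices that contain them.

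\begin{defn}
A {\it tree} on an empty list of coordinates is a point. A tree on a nonempty list is a set written in one of the two forms
\[
U\times X'\qquad\text{or}\qquad\bigcup_{b\in U}\{b\}\times X'_b,
\]
where $U\subset\Z$ is finite and nonempty, and $X'$, $X'_b$ are trees on the remaining coordinates. The sets $U$ that occur in this recursion are the {\it node sets}. Unfolding the recursion writes the tree as a disjoint union of product sets, its {\it leaves}. We also allow the empty tree.

An {\it envelope} for the block $j$ is a set $c+\lambda C$, where $c\in\Z$, $\lambda\in\Lambda$ and $C$ is a class of $S_{\ell_j}$. A tree is {\it regular} if its node sets in each block lie in envelopes, and its node sets in the bottom coordinate are singletons.
\end{defn}

The following operations turn a regular tree into a regular tree and do not increase the number of leaves:
\begin{itemize}
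\item translating it, deleting leaves, or intersecting it with a product set;
\item projecting it onto an initial segment of the coordinates;
\item inserting or removing a constant coordinate;
\item appending further block coordinates, in which each leaf is extended by a product of subsets of envelopes.
\end{itemize}

\begin{defn}
A {\it piece} consists of two trees $X,Y$ in the same lattice and two {\it label} functions $\alpha$ on $X$ and $\beta$ on $Y$ that are constant on leaves. We identify it with the function
\[
n\longmapsto\#\{(x,y)\in X\times Y:\ \alpha(x)=\beta(y),\ \pi(x)+\pi(y)=n\}.
\]
When all labels are equal we denote this function by $r_{X,Y}$. The {\it size} of the piece is the larger of the numbers of leaves of $X$ and $Y$.

The piece has {\it time} $t$ if $X$ and $Y$ are regular trees in $\Gamma(t-\tau,t)$, their elements satisfy $|x_j|\le3pM_j$, and the envelopes in blocks of generation $v$ can be chosen with multipliers in $\Lambda_{t-v+2}$. A piece of time $t+1$ is {\it flat} if its trees vanish in the leading blocks of generation $t+1$.
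\end{defn}

We let $V$ be the least place value of a leading block of generation $t+1$. Then
\begin{equation}\label{room}
V/N_t\ge N_t^{\gamma/5},\qquad N_{t+1}/V\ge N_t^{\gamma/5}.
\end{equation}

The next observation allows us to forget old blocks.

\begin{prop}\label{forget}
Consider a piece in $\Gamma(u,t+1)$ whose elements satisfy $|x_j|\le pM_j$. Suppose that in each block of generation $v>t+1-\tau$ its node sets lie in envelopes with multipliers in $\Lambda_{t-v+3}$. Then it is a sum of few pieces of time $t+1$ and of no larger size, whose elements satisfy $|x_j|\le2pM_j$.
\end{prop}

\begin{proof}
Split each tree according to the values of all coordinates of place value less than $N_{t+1-\tau}$. There are $O(N_{t+1-\tau})$ possibilities, and these are few. In each part, replace those constant coordinates by the single bottom coordinate $\sum P_jx_j$.
\end{proof}

\subsection{Boxes and intervals}

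\begin{prop}\label{box}
{\rm (i)} Take a box on any set of coordinates, with its sides in $[-11M_j,11M_j)$. Its indicator function is a sum of few convolutions $\one_X*\one_Y$, where $X$ and $Y$ are product sets. Their factors lie in $[-pM_j,pM_j]$ and in envelopes with multiplier $1$ or $p$, and are singletons in the bottom coordinate.

{\rm (ii)} The indicator function of an interval in $[-2V,2V]$ is a sum of few flat pieces of time $t+1$ and size $1$.

{\rm (iii)} The indicator function of an arithmetic progression of fixed difference $m$ in $[-N_{t+1},N_{t+1}]$ is a sum of few pieces of time $t+1$ and size $1$.
\end{prop}

\begin{proof}
(i) In each block apply Proposition \ref{tile}, and split both copies of $S_k$ according to the classes of $S_{\ell_j}$. This gives $O(\ell_jM_j^{2\delta})$ terms. In the bottom coordinate use single points. The product of these numbers of terms is $\Delta^{O(1)}$.

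(ii) Write the integers of the interval uniquely as $\pi(x)$, using the coordinates of $\Gamma(t+1-\tau,t+1)$ of place value less than $V$. The most significant of them ranges over $[-2M_j,2M_j]$ and the others over $[0,M_j)$. Comparison with the endpoints, digit by digit, splits the interval into a bounded number of boxes. Now use (i).

(iii) For an interval we argue as in (ii), with all the coordinates. Then we split each tree according to the residues modulo $m$ of its coordinates, and keep the pieces whose sums lie in the required class.
\end{proof}

\subsection{Completing a sumset}
Let $W$ be the place value of a trailing block of generation $t+1$. Consider only the coordinates of $\Gamma(u,t+1)$ with place value less than $W$, and number them $1,\dots,d$ in the order fixed above. Put
\[
\Omega_j=[-11M_j,11M_j)\cap\Z,\qquad
H(n)=G^d\,\#\Big\{x\in\prod_j\Omega_j:\ \pi(x)=n\Big\}.
\]
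The map $\pi$ takes each translate of $\prod[0,M_j)$ bijectively onto an interval of length $W$. Therefore
\begin{equation}\label{H}
\text{$H$ is a sum of $(22G)^d$ indicators of intervals in $[-12W,12W]$.}
\end{equation}

\begin{prop}\label{complete}
Let $X,Y$ be trees on these coordinates with $|x_j|,|y_j|\le5M_j$. Suppose that $Y$ is regular. Suppose that $X$ is regular, except that its envelopes may also have multipliers $\pm5$ and its node sets in the bottom coordinate may be arbitrary.

Then $H-r_{X,Y}$ is a sum of few functions $r_{X',Y'}$. Each $X'$ is obtained from $X$ by projecting onto a proper initial segment of the coordinates, deleting leaves, and multiplying by a product set as in Proposition~\ref{box}(i). Each $Y'$ is obtained from $Y$ in the same way.
\end{prop}

\begin{proof}
Let $X_{\le j},Y_{\le j}$ be the projections onto the first $j$ coordinates, and define a function on $\Z^d$ by
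\[
\Phi_j=G^{d-j}\,(\one_{X_{\le j}}*\one_{Y_{\le j}})\otimes\one_{\Omega_{j+1}\times\cdots\times\Omega_d}.
\]
Summing over the fibres of $\pi$ turns $\Phi_0$ into $H$ and $\Phi_d$ into $r_{X,Y}$. So it is enough to decompose each difference $\Phi_{j-1}-\Phi_j$.

For $x\in X_{\le j-1}$ let $U(x)$ be the node set that follows $x$. It depends only on the leaf of $X_{\le j-1}$ that contains $x$. Define $U'(y)$ in the same way for $y\in Y_{\le j-1}$. Then
\[
\Phi_{j-1}-\Phi_j=G^{d-j}\sum_{x,y}\one_{\{x+y\}}\otimes\big(G\one_{\Omega_j}-\one_{U(x)}*\one_{U'(y)}\big)\otimes\one_{\Omega_{j+1}\times\cdots\times\Omega_d}.
\]

Choose envelopes for these node sets, and intersect them with $[-5M_j,5M_j]$. In the bottom coordinate use the whole interval for $X$ and a singleton for $Y$. There are few possibilities, so we may restrict the sum to the leaves with given sets $E\supset U(x)$ and $E'\supset U'(y)$. The middle factor is then
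\[
\big(G\one_{\Omega_j}-\one_E*\one_{E'}\big)
+\sum_{b\in E,\ b'\in E'}\Big(\one[b\notin U(x)]+\one[b\in U(x)]\,\one[b'\notin U'(y)]\Big)\one_{\{b+b'\}}.
\]
The first term is nonnegative by Proposition \ref{colour}, so it is a sum of few indicators of points. The second term has few summands. Each of them is the indicator of a point, multiplied by a condition on the leaf of $x$ and a condition on the leaf of $y$. We impose these conditions by deleting leaves, and apply Proposition \ref{box}(i) to $\Omega_{j+1}\times\cdots\times\Omega_d$.
\end{proof}

\subsection{Unordered pairs}
Proposition \ref{complete} concerns ordered pairs, while $r_\A$ counts unordered pairs. This is the reason for the labels. Put
\[
\mu=\delta^{9/10},\quad \nu=\delta^{4/5},\quad I_t=N_t^\mu,\quad K_t=N_t^\nu,\quad
Q=\lceil\Delta\rceil,\quad e=\lceil2\delta^{-1/5}\rceil.
\]
Since $Q^e\ge2K_t$, the labels of a piece of size at most $K_t$ can be taken to be strings of $e$ digits from $[0,Q)$.

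\begin{prop}\label{labels}
{\rm (i)} Take a piece of size at most $K_t$, and count the pairs with $\alpha(x)\ne\beta(y)$ instead of those with $\alpha(x)=\beta(y)$. The resulting function is a sum of few pieces whose trees are obtained by deleting leaves. The same holds for the pairs with $\alpha(x)<\beta(y)$ in the lexicographic order.

{\rm (ii)} Let $X$ be a regular tree with at most $K_t$ leaves, and let $r^*_X(n)$ count the unordered pairs of distinct $x,y\in X$ with $\pi(x)+\pi(y)=n$. Then $r_X^*$ is a sum of few pieces of size at most $K_t$. Their node sets lie in translates of $U$ or of the dilate $2U$, where $U$ is a node set of $X$ in the same coordinate, provided that $|x_j|\le2M_j$ on $X$. Their elements satisfy $|x_j|\le6M_j$.
\end{prop}

\begin{proof}
(i) Fix the first position $l$ at which the labels differ, and their two digits at that position. There are at most $eQ^2$ choices. Keep the leaves with these digits, and use the first $l-1$ digits as the new label.

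(ii) Give different labels to the leaves of $X$. Pairs from different leaves are counted by the second statement in (i).

For pairs in the same leaf, fix the first coordinate $j$ at which they differ, and the two values $b<b'$ of this coordinate. There are few choices. For each leaf $U_1\times\cdots\times U_d$ with $b,b'\in U_j$, put $o_i=\min U_i$ and form the two sets
\[
\prod_{i<j}(2U_i-o_i)\times\{b\}\times\prod_{i>j}U_i,
\qquad
\prod_{i<j}\{o_i\}\times\{b'\}\times\prod_{i>j}U_i,
\]
both with the label of the leaf. Their sums, with multiplicity, are exactly the sums of the pairs in question.

The sets of the first kind are the leaves of a tree. Indeed, a node $U\times X'$ before the coordinate $j$ has its set replaced by $2U-\min U$. A node $\bigcup\{c\}\times X'_c$ keeps its values, because $2c-c=c$. The same argument applies to the sets of the second kind.
\end{proof}

\section{Proof of Theorem \ref{main}}

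The integer $g$ will be fixed in Lemma \ref{overlap}, independently of $f$. Let $t_0$ be large in terms of $f$. We construct finite sets $\A_t\subset[-N_t/2,N_t/2]$, increasing with $t\ge t_0$, such that the function
\[
R_t=f\,\one_{[-N_t,N_t]}-r_{\A_t}
\]
has the following property:
\begin{equation}\label{inv}
\text{$R_t$ is a sum of at most $I_t$ pieces of time $t$ and size at most $K_t$.}
\end{equation}
We put $\A_t=\emptyset$ for $t\le t_0$.

A finitely supported function $\psi:\Z\to\N_0$ is a sum of at most $\sum_n|\psi(n+m)-\psi(n)|$ indicators of progressions of difference $m$. Also, \eqref{var} implies $f(n)\ll(1+|n|)^\delta$. By Proposition \ref{box}(iii), each of the functions
\begin{equation}\label{ff}
f\,\one_{[-N_{t+1},N_{t+1}]}\qquad\text{and}\qquad (f-g)\,\one_{\{N_t<|n|\le N_{t+1}\}}
\end{equation}
is therefore a sum of few pieces of time $t+1$ and size $1$. The first of them gives \eqref{inv} for $t_0$, since $\mu/\delta$ is large. We now assume \eqref{inv} for $t$ and construct $\A_{t+1}$.

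\subsection{Two auxiliary sequences}
We begin by normalizing the pieces of $R_t$. Splitting each of them into few pieces, we may assume that each tree lies in a translate $c+\Omega^0$, where $\Omega^0$ is the box with side $\{0\}$ in the bottom coordinate and sides $[0,M_j)$ in the blocks. In particular, $\pi$ is injective on each tree, and its values are $O(N_t)$.

Regard the tree as a subset of $\Gamma(t-\tau,t+1)$ and translate it by $[\pi(c)]-c$. This does not change the values of $\pi$. Now its elements satisfy $|x_j|\le2M_j$. It is constant in the bottom coordinate and in the lowest block of generation $t+1$, and it vanishes in the other blocks of that generation.

\smallskip

The first auxiliary sequence lies in the leading blocks of generation $t+1$. Go through these blocks, starting from the place value $V$, and take a largest class of $S_{\ell_j}$ in each. Stop as soon as the product of these classes has at least as many elements as there are normalized pieces. Let $\xi_1,\dots,\xi_J$ be the elements of this product, completed by zeros, and let $L$ be the product of the radices used.

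A largest class has at least $M_j^{1/2}/\lceil M_j^\delta\rceil$ elements, so
\begin{equation}\label{JL}
J\le I_t\Delta^{O(1)},\qquad L\le J^2\Delta^{O(1)}.
\end{equation}
By \eqref{room}, for small $\delta$ there are enough blocks to do this, and $20LV\le N_{t+1}$. The integers
\[
w_i=5\pi(\xi_i)/V\qquad(1\le i\le J)
\]
are distinct and lie in $[0,5L)$. Adding empty pieces, we write the normalized pieces as $(X_i,Y_i,\alpha,\beta)$ for $1\le i\le J$. Their labels have digits $\alpha_1,\dots,\alpha_e$ and $\beta_1,\dots,\beta_e$.

\smallskip

The second auxiliary sequence consists of distinct integers $\zeta(i,b)$, for $1\le i\le J$ and $0\le b<Q$, that form a Sidon set in $[1,Z]$ with $Z\ll(JQ)^2$. Choose place values
\[
N_t<W'_e<W_e<W'_{e-1}<W_{e-1}<\cdots<W'_0<W_0
\]
as follows. The number $W'_e$ is the next place value after $N_t$. Each $W_l$ is the next place value after $W'_l$, and $W'_{l-1}$ is the least place value greater than $10ZW_l$. Then
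\[
ZW_0\le N_t\big(I_t^2\Delta^{O(1)}\big)^{e+1}\le N_t^{1+C_0\delta^{7/10}}
\]
with an absolute constant $C_0$. For small $\delta$, \eqref{room} gives
\begin{equation}\label{ZW}
10ZW_0<V.
\end{equation}

\subsection{The recursive construction}
For $0\le l\le e$ define
\begin{align*}
X_i^l&=\Big\{x+\Big[\sum_{l'>l}\zeta(i,\alpha_{l'}(x))W_{l'}\Big]:\ x\in X_i\Big\},\\
Y_i^l&=\Big\{y-\Big[\sum_{l'>l}\zeta(i,\beta_{l'}(y))W_{l'}\Big]:\ y\in Y_i\Big\}.
\end{align*}
The added digits are constant on leaves. They occupy trailing blocks of generation $t+1$ in which $X_i$ and $Y_i$ vanish, and in our order these blocks come after every nonconstant coordinate. Thus $X_i^l$ and $Y_i^l$ are regular trees with at most $K_t$ leaves. Their elements satisfy $|x_j|\le2M_j$, and they vanish at all place values from $W'_l$ on. The map $\pi$ is injective on them, because the added integers are multiples of $W_e$ and $\pi=O(N_t)$ on $X_i$ and $Y_i$.

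We define the {\it clusters}
\[
\B_i^+=w_iV+\zeta(i,0)W_0+\pi(X_i^0),\qquad
\B_i^-=-w_iV-\zeta(i,0)W_0+\pi(Y_i^0),
\]
and put
\[
\mathcal C_{t+1}^{\pm}=\bigcup_i\B_i^{\pm},\qquad
\A_{t+1}=\A_t\cup\mathcal C_{t+1}^+\cup\mathcal C_{t+1}^-.
\]
Modulo $V$, the clusters lie within $W_0/4$ of distinct nonzero multiples of $W_0$, by \eqref{ZW}. So they are disjoint from each other and from $\A_t$. Also $\A_{t+1}\subset[-N_{t+1}/2,N_{t+1}/2]$.

\begin{lemma}\label{old}
Each of $\mathcal C_{t+1}^\pm$ is the injective image under $\pi$ of a tree in $\Gamma(t-\tau,t+1)$ with $|x_j|\le5M_j$. This tree is regular, except for the multiplier $\pm5$ in the leading blocks of generation $t+1$. In these blocks it takes at most $J$ values, and each value is followed by at most $K_t$ leaves. In older blocks it has the multipliers allowed at time $t$.
\end{lemma}

\begin{proof}
For $\mathcal C_{t+1}^+$ take $\bigcup_i\big(5\xi_i+[\zeta(i,0)W_0]+X_i^0\big)$, and recall that the leading blocks of generation $t+1$ come first. The other sign is similar.
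\end{proof}

We now classify the pairs of elements of $\A_{t+1}$ that do not lie in $\A_t$. Consider first a pair in $\B_i^+\times\B_i^-$ that comes from $x\in X_i$ and $y\in Y_i$ with $\alpha(x)=\beta(y)$. All the added terms cancel, and the sum is $\pi(x)+\pi(y)$. Together, these pairs contribute exactly $R_t$.

We divide the other pairs into {\it cells}. Each cell $c$ has a level and a centre $z_c$. Below, $\sigma$ and $\sigma'$ are signs.

\begin{itemize}
\item[(a)] The pairs from two clusters $\B_i^\sigma$ and $\B_{i'}^{\sigma'}$, possibly equal, other than $\B_i^+$ and $\B_i^-$. The level is $0$, and
\[
z_c=(\sigma w_i+\sigma'w_{i'})V+(\sigma\zeta(i,0)+\sigma'\zeta(i',0))W_0.
\]
\item[(b)] The pairs from a cluster $\B_i^\sigma$ and one of the sets $\A_{t-\tau}$ and $\mathcal C_v^\pm$, $t-\tau<v\le t$, which partition $\A_t$. The level is $0$, and
\[
z_c=\sigma w_iV+\sigma\zeta(i,0)W_0.
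\]
\item[(c)] The pairs in $\B_i^+\times\B_i^-$ whose labels first differ at position $l$, where they have digits $b\ne b'$. The level is $l$, and
\[
z_c=(\zeta(i,b)-\zeta(i,b'))W_l.
\]
\end{itemize}
Let $w_c$ be the coefficient of $V$ in these formulas, with $w_c=0$ in case (c). Then $|w_c|<10L$ and $|z_c-w_cV|<V/5$. Let $F_c(n)$ be the number of pairs in the cell $c$ with sum $n$. We have
\begin{equation}\label{step}
r_{\A_{t+1}}=r_{\A_t}+R_t+\sum_cF_c=f\,\one_{[-N_t,N_t]}+\sum_cF_c.
\end{equation}

\begin{lemma}\label{cell}
For each cell $c$ of level $l$ there is a function $H_c$, which is a sum of a bounded number of indicators of intervals within $W_l/4$ of $z_c$, such that
\[
n\longmapsto(H_c-F_c)(n+w_cV)
\]
is a sum of flat pieces of time $t+1$ and size at most $K_t$. There are few of these pieces in cases {\rm(a)} and {\rm(c)}, and at most $I_t\Delta^{O(1)}$ in case {\rm(b)}.
\end{lemma}

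\begin{proof}
We take $H_c(n)=H(n-z_c)$, with $H$ as in \eqref{H} for $W=W'_l$. Note that $12W'_l<W_l/4$. We shall decompose $H(n)-F_c(n+z_c)$ into pieces that satisfy the hypotheses of Proposition~\ref{forget} and vanish at place values from $W'_l$ on. It then remains to apply that proposition and to translate one tree of each piece by $[z_c-w_cV]$.

(a) For two different clusters, $F_c(n+z_c)=r_{X,Y}(n)$ with $X,Y$ among the trees $X_i^0,Y_i^0$. So Proposition \ref{complete} applies. For a single cluster with tree $X$ we have $F_c(n+z_c)=r_{X,X}(n)-r_X^*(n)$, and the function to be decomposed is
\[
(H-r_{X,X})+r_X^*.
\]
We use Propositions \ref{complete} and \ref{labels}(ii). The second of these can double a multiplier. This takes $\Lambda_{t-v+2}$ into $\Lambda_{t-v+3}$, which is allowed at time $t+1$.

(c) Let $X$ and $Y$ consist of the leaves of $X_i^l$ and $Y_i^l$ whose labels have $l$-th digit $b$ and $b'$ respectively. Relabel them by the first $l-1$ digits. Then $F_c(n+z_c)$ counts the pairs with equal labels. The function to be decomposed is $H-r_{X,Y}$ plus the function that counts the pairs with different labels. We use Propositions \ref{complete} and \ref{labels}(i).

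(b) Let $Y$ be the tree of the cluster. The set $\A_{t-\tau}$ is a tree with one leaf, supported on the bottom coordinate of $\Gamma(t-\tau,t+1)$. Proposition \ref{complete} applies to it. The resulting trees are regular, because the bottom coordinate is the last one and is always removed by the projection.

For $\mathcal C_v^\pm$, let $X$ be the tree given by Lemma \ref{old} at the earlier step, and work in $\Gamma(v-1-\tau,t+1)$. We extend $X$ by zeros, and replace the constant bottom coordinate of $Y$ by its vector of digits. Proposition \ref{complete} applies again. A resulting tree $X'$ may inherit from $X$ some leading coordinates of generation $v$, which have multiplier $\pm5$. We split $X'$ according to the values of these inherited coordinates. By Lemma \ref{old} and \eqref{JL} at the earlier step, there are at most $I_t\Delta^{O(1)}$ parts. Each part is regular and has at most $K_t$ leaves.
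\end{proof}

\begin{lemma}\label{overlap}
Every $H_c$ is supported in $N_t<|n|<11LV$. There is an integer $g$, depending only on $\e$, such that $\sum_cH_c(n)\le g$ for all $n$.
\end{lemma}

\begin{proof}
A centre of level $l$ has the form $wV+zW_l$ with $0<|z|\le2Z$. By \eqref{ZW} it is a nonzero multiple of $W_l$, and it determines $z$. This gives the statement about the supports. It also shows that cells of the same level with different centres have disjoint supports.

Since the numbers $\zeta(i,b)$ form a Sidon set, a nonzero integer is a sum of two of them in at most one way, and a difference of two of them in at most one way. So a given $z$ occurs for a bounded number of cells of each level. There are $e+1$ levels, and each $H_c$ is bounded.
\end{proof}

It follows from \eqref{step} and Lemmas \ref{cell} and \ref{overlap} that $0\le F_c\le H_c$ and
\begin{equation}\label{exact}
r_{\A_{t+1}}(n)=f(n)\qquad\text{for } |n|\le N_t.
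\end{equation}

There are about $J^2$ cells, which is too many to treat one at a time. The next lemma combines them in groups of $J$.

\begin{lemma}\label{merge}
Let $\sigma$ be a sign and let $w$ be an integer with $|w|\le16L$. For $1\le i\le J$, let $E_i$ be a sum of at most $R$ flat pieces of time $t+1$ and size at most $K_t$. Then
\[
n\longmapsto\sum_iE_i\big(n-(w+\sigma w_i)V\big)
\]
is a sum of at most $R$ pieces of time $t+1$ and size at most $JK_t$.
\end{lemma}

\begin{proof}
We may assume that $R=1$. Let $E_i$ have trees $X'_i,Y'_i$ and labels $\alpha,\beta$. Put
\[
X=\bigcup_i(\xi_i+X'_i),\qquad Y=\bigcup_i\big((5\sigma-1)\xi_i+[wV]+Y'_i\big),
\]
with labels $(i,\alpha)$ and $(i,\beta)$. The multipliers $1$ and $5\sigma-1\in\{4,-6\}$ belong to $\Lambda_2$, and the leading blocks of generation $t+1$ come first. So this is a piece of time $t+1$. Two elements with equal labels have the same index $i$, and the terms added to them contribute $5\sigma\pi(\xi_i)+wV=(w+\sigma w_i)V$ to their sum.
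\end{proof}

\begin{prop}
The function $R_{t+1}$ satisfies \eqref{inv}.
\end{prop}

\begin{proof}
Let $\chi$ be the indicator function of $N_t<|n|\le N_{t+1}$. By \eqref{step},
\[
R_{t+1}=(f-g)\chi+\Psi+\sum_c(H_c-F_c),\qquad\text{where}\quad\Psi=g\chi-\sum_cH_c.
\]
The first term is a sum of few pieces, by \eqref{ff}.

By Lemma \ref{overlap} we have $0\le\Psi\le g$. Split each of the sets $\{\Psi\ge y\}$, $1\le y\le g$, into maximal intervals. Cut these intervals just before each point $wV$ with $|w|\le11L$. At most $2g$ of the resulting intervals lie outside $[-11LV,11LV)$, and they give few pieces by Proposition \ref{box}(iii).

Each of the other intervals has length at most $V$. It begins at a point $wV$, or at $N_t+1$, or at a point where some $H_c$ changes value. We assign it to the integer $w$, to the integer $0$, or to the cell $c$, respectively. Each integer and each cell receives a bounded number of intervals. They lie within $2V$ of $wV$ or of $w_cV$.

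By Proposition \ref{box}(ii) and Lemma \ref{cell}, the part of $R_{t+1}$ that remains to be decomposed has the form
\[
\sum_cE_c(n-w_cV)+\sum_{|w|\le11L}E'_w(n-wV).
\]
Here each $E_c$ and each $E'_w$ is a sum of few flat pieces of size at most $K_t$, except that a cell of type (b) may need $I_t\Delta^{O(1)}$ pieces. We count the four kinds of terms separately.

\begin{itemize}
\item For type (a), order the two clusters of each cell arbitrarily, and group the cells according to $(\sigma,\sigma',i')$. There are at most $4J$ groups. Lemma~\ref{merge}, with $w=\sigma'w_{i'}$, turns each group into few pieces.

\item For type (b), group the cells according to $\sigma$ and the part of $\A_t$. There are at most $4\tau+2$ groups. Lemma \ref{merge}, with $w=0$, turns each group into at most $I_t\Delta^{O(1)}$ pieces.

\item There are at most $eJQ^2$ cells of type (c). They have $w_c=0$, and each gives few pieces.

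\item The interval $[-11L,11L]$ is covered by $O((L/J)\log L)$ translates $w+\{w_1,\dots,w_J\}$ with $|w|\le16L$. Indeed, a random translate contains a given point with probability $J/(32L+1)$. By \eqref{JL} this divides the terms $E'_w$ into at most $J\Delta^{O(1)}$ groups. Lemma \ref{merge} turns each group into few pieces.
\end{itemize}

Altogether, for an absolute constant $C_1$, there are at most $I_t\Delta^{C_1}$ pieces, of size at most $JK_t\le I_tK_t\Delta^{C_1}$. For small $\delta$ we have
\[
\mu\gamma/2\ge C_1\delta,\qquad \nu\gamma/2\ge\mu+C_1\delta.
\]
Since $N_{t+1}\ge N_t^{1+\gamma/2}$, these two bounds are at most $I_{t+1}$ and $K_{t+1}$.
\end{proof}

\subsection{The summands and the density of $\A$}
Let $\A=\bigcup_t\A_t$. If $t\ge t_0$ and $|n|\le N_t$, then \eqref{exact} gives $r_{\A_v}(n)=f(n)$ for every $v>t$. Hence $r_\A=f$, and every representation of $n$ uses two elements of $\A_{t+1}$. For $N_{t-1}<x\le N_t$ we obtain
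\[
\rho_\A(x)\le N_{t+1}\le N_{t-1}^{(1+\gamma)^2}\le x^{1+\e}.
\]
Finally, all but finitely many integers are represented, so $\A(x^{1+\e})^2\gg x$. Thus
\[
\A(x)\gg x^{1/(2+2\e)}\ge x^{1/2-\e},
\]
and Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{lower}}

(i) Let $x$ be a large integer, put $X=\rho_\A(x)$, and let $\B=\A\cap[-X,X]$. Write
\[
F(\theta)=\sum_{b\in\B}\exp(2\pi ib\theta),\qquad \omega(n)=\max(0,1-|n|/x).
\]
The numbers $\omega(n)$ are the Fourier coefficients of the Fej\'er kernel $\mathcal K\ge0$, and their sum is $x$. Therefore
\[
\sum_{b,b'\in\B}\omega(b+b')=\int_0^1\mathcal KF^2\le\int_0^1\mathcal K|F|^2=\sum_{b,b'\in\B}\omega(b-b').
\]
Every $n$ with $|n|\le x$ is a sum of two ordered pairs from $\B$, except for the $O(\sqrt x)$ integers of the form $2a$ with $a\in\A$. So the left side is $2x-O(\sqrt x)$. Since $\B$ is a Sidon set, the right side is at most $|\B|+x$. It follows that
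\[
x-O(\sqrt x)\le|\B|\le(1+o(1))\sqrt{2X},
\]
which proves (i).

\smallskip

(ii) If $r_\A=f$ and $\rho_\A(x)\le X$, then the set $\B=\A\cap[-X,X]$ determines $f$ on $[-x,x]$. Also $|\B|^2\le2(g+1)(4X+1)$, so there are at most $\exp(O_g(\sqrt X\log X))$ possible sets $\B$. Take $X=cx^2/\log^2x$, with $c$ small in terms of $g$. For large integers $x$ there are then at most $2^x$ possible sets, while $f$ has $2^{2x+1}$ equally likely restrictions to $[-x,x]$. The probability that such a set $\A$ exists is therefore less than $2^{-x}$. The Borel--Cantelli lemma gives (ii).

\end{document}
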